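\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\title[The Hauptvermutung and K\"ahler--Einstein manifolds]{The
Hauptvermutung and the number of smooth structures on
K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\geq 3$ and every $k$ there are $k$ smooth complex
projective varieties of dimension $n$ which are all homeomorphic, although no
two of them are piecewise linearly homeomorphic. They have ample canonical
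bundles, and so carry K\"ahler--Einstein metrics. For $n\geq 5$ we also find
$k$ simply connected varieties with ample canonical bundles which are
homeomorphic and pairwise non-diffeomorphic. The examples are built from
iterated cyclic branched covers.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is a differentiable manifold, and
therefore has a preferred piecewise linear (PL) structure. In complex
dimension two neither structure is determined by the topology, and
Salvetti~\cite{Sa} showed that the ambiguity is unbounded.

\begin{thm}[Salvetti]\label{t:Sa}
For every $k$ there are $k$ homeomorphic, pairwise non-diffeomorphic simply
connected projective surfaces with ample canonical bundles.
\end{thm}

\noindent
By the theorem of Aubin~\cite{Au} and Yau~\cite{Ya} these surfaces are
Einstein manifolds. They also violate the Hauptvermutung, the statement that
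homeomorphic manifolds are PL homeomorphic, because smooth and PL structures
are equivalent in real dimension four.

Salvetti's surfaces are towers of cyclic covers of the plane. Braungardt and
Kotschick~\cite{BK} developed his construction into a flexible method, and
used it to produce topological four--manifolds with many Einstein and
infinitely many non-Einstein smooth structures. The principle is that a tall
tower has far more parameters than topological invariants. Elementary number
theory then produces several towers which a classification theorem declares
homeomorphic, but for which the divisibility of a characteristic class takes
different values.

Here we apply this principle in complex dimensions $n\geq 3$, to the following
questions. Does the Hauptvermutung hold for projective manifolds? Is there a
bound, depending only on $n$, for the number of smooth structures on a
topological manifold which underlie projective varieties, or carry
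K\"ahler--Einstein metrics? We have not found an answer to either question in
the literature for any $n\geq 3$. Both answers are negative in every dimension.

\begin{thm}\label{t:main}
For every $n\geq 3$ and every $k$ there are $k$ smooth projective varieties of
dimension $n$ with ample canonical bundles which are homeomorphic, but
pairwise not PL homeomorphic.

In particular, one closed topological $2n$--manifold has at least $k$ distinct
PL structures, and $k$ distinct smooth structures, supporting
K\"ahler--Einstein metrics.
\end{thm}

These varieties have infinite fundamental groups. Some such complication is
unavoidable, as Sullivan~\cite{Su} proved the Hauptvermutung for simply
connected manifolds of dimension at least five without $2$--torsion in $H_3$.
For smooth structures we can dispense with the fundamental group.

\begin{thm}\label{t:sc}
For every $n\geq 5$ and every $k$ there are homeomorphic simply connected
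smooth projective varieties $X_1,\ldots,X_k$ of dimension $n$ with ample
canonical bundles such that $p_2(X_j)\in H^8(X_j;\Z)$ is divisible by
$7^{j-1}$ but not by $7^j$. In particular they are pairwise non-diffeomorphic.
\end{thm}

The earlier results on this subject point towards rigidity. The problem of
describing all projective structures on a given topological manifold, see
Oguiso--Peternell~\cite{OP}, goes back to Hirzebruch and Kodaira~\cite{HK}.
Their work, completed by Yau, shows that no exotic $\C P^n$ is K\"ahler,
although exotic smooth structures on $\C P^n$ exist for most $n$,
see~\cite{HKX}. Catanese~\cite{Ca} proved the corresponding statement for
tori. By Wall~\cite{W6} and Jupp~\cite{Ju}, homeomorphic simply connected
threefolds with torsion-free homology are diffeomorphic. For complete
intersections of dimension $n\geq 3$ the Sullivan conjecture predicts the same.
It was proved by Kreck and Traving~\cite{Kr} when the total degree is
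sufficiently divisible, by Crowley--Nagy~\cite{CN} for $n=4$, and in further
low-dimensional cases by Shen~\cite{Sh}. Nor can one use
Theorem~\ref{t:Sa} directly. Homeomorphic simply connected surfaces are
$h$--cobordant, so they become diffeomorphic after multiplication with any
variety of positive dimension.

The difficulty in higher dimensions is that the invariants to be matched are
not just numbers, and that the invariants to be separated are torsion. We deal
with this in Section~\ref{s:towers}, where the arithmetic of~\cite{Sa,BK} is
replaced by a calculus of finite differences on the Picard group. The outcome,
Theorem~\ref{t:real}, realizes certain changes of smooth structure by changing
the branch data of a tower. Two ingredients come from the study of complete
intersections. One is the use of normal invariants of arbitrary degree,
introduced by Brumfiel--Madsen~\cite{BM} and computed from fibrewise power
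maps by Crowley--Nagy~\cite{CN}. The other is Traving's observation that a
highly divisible degree suppresses torsion in bordism, see~\cite{Kr}. The
changes of structure that we realize are classical in topology: they are those
of Kirby--Siebenmann~\cite{KS} for Theorem~\ref{t:main}, and those behind
Milnor's example~\cite{Mi} of the non-invariance of $p_2$ for
Theorem~\ref{t:sc}.

Section~\ref{s:blocks} constructs the varieties over which the towers are
built, and Section~\ref{s:main} proves Theorems~\ref{t:main} and~\ref{t:sc}.
In Section~\ref{s:ex} we give homeomorphic covers of $\C P^{4m+1}$ of which
exactly one has a metric of positive scalar curvature.

\section{The topology of iterated branched covers}\label{s:towers}

Let $Y$ be a smooth projective variety of dimension $n\geq 3$. Fix a finite
set $\DD$ of primes containing $2$ or $3$, and let $P$ be their product. A
\emph{tower} $T$ is a finite list of \emph{floors} $(d_i,L_i)$, where
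$d_i\in\DD$ and $L_i$ is a very ample line bundle. Choose sections $q_i$ of
$L_i^{d_i}$ whose divisors are smooth and meet transversely. The equations
$z_i^{d_i}=q_i$ define a smooth variety $X=X(T)$ in the total space of
$\bigoplus L_i$. The projection $f\colon X\to Y$ has degree
$\delta=\prod d_i$, and is a composition of cyclic covers branched along
smooth ample divisors. By adjunction, we have in topological $K$--theory
\begin{equation}\label{eq:T}
TX=f^*(TY-V(T))\ ,\qquad V(T)=\sum_i (L_i^{d_i}-L_i)\ .
\end{equation}
The canonical bundle is the pullback of $K_Y\otimes\bigotimes L_i^{d_i-1}$,
and so becomes ample if we add enough floors.

The following Lefschetz theorem is well known.

\begin{lem}\label{l:Lef}
The map $f\colon X(T)\to Y$ is $n$--connected.
\end{lem}
\begin{proof}
It suffices to treat one floor $z^d=q$ with $L$ ample. Give $L$ a metric with
curvature form $\omega>0$. The function $\phi=|z^d-q|^2/(1+|z|^2)$ on the
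total space of $L$ is proper, and has a nondegenerate minimum along $X$. Away
from $X$, the Levi form of $-\log\phi$ is the sum of
$(d-|z|^2/(1+|z|^2))\,\omega$ and the Fubini--Study form on the fibres, and is
positive definite. After a perturbation all other critical points of $\phi$
therefore have index at least $n+1$.
\end{proof}

Let $Z$ be a connected finite complex and $V$ an oriented virtual real vector
bundle over $Z$. We write $\pi^V(Z)$ for the group of homotopy classes of
fibrewise stable maps from $S^0$ to the sphere bundle $S^V$. There are
products $\pi^V\times\pi^W\to\pi^{V+W}$, and if $V$ has rank zero, then every
class has a degree. For a line bundle $L$, the map $z\mapsto z^d$ defines a
class $u_d(L)\in\pi^{L^d-L}(Z)$ of degree $d$.

By Atiyah duality and the Pontryagin--Thom construction, $\pi^V(Y)$ is the
bordism group of maps $f\colon X\to Y$ from closed manifolds, equipped with an
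isomorphism $TX\cong f^*(TY-V)$ of virtual bundles. As $X(T)$ is the
transverse preimage of a section under the power maps, it represents
$$
u(T)=\prod_i u_{d_i}(L_i)\in\pi^{V(T)}(Y)\ .
$$

\begin{lem}\label{l:div}
Fix $Z$ and positive integers $P$ and $N$. Any product of sufficiently many
classes $u_i\in\pi^{V_i}(Z)$, with $V_i$ of rank zero and $\deg u_i$ divisible
by $P$, is divisible by $P^N$.
\end{lem}
\begin{proof}
There are only finitely many oriented stable spherical fibrations over $Z$,
say $J$. Among any $J$ consecutive factors there are therefore some whose
bundles have a fibre homotopically trivial sum. After a choice of
trivialization their product is an element $Pa+t$ of the ring $\pi^0(Z)$,
where $a\in\Z$ and $t$ has degree zero. The ideal of classes of degree zero is
nilpotent, so a product of many such elements is divisible by $P^N$.
\end{proof}

Let $F$ and $F^{\Top}$ be the homotopy fibres of the maps from $BSO$ and from
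$BS\Top$ to the localization $BSG[1/P]$. They are connected infinite loop
spaces with finitely generated homotopy groups. At primes not dividing $P$
they agree with $G/O$ and $G/\Top$, and rationally they agree with $BSO$. An
element of $[Z,F]$ is an isomorphism class of pairs $(V,v)$, where $V$ has
rank zero and $v\in\pi^V(Z)[1/P]$ has degree one. There is an exact sequence
\begin{equation}\label{eq:ex}
[Z,\Top/O]\longrightarrow [Z,F]\longrightarrow [Z,F^{\Top}]\ .
\end{equation}
Here $\sigma\in[Z,\Top/O]$ is a vector bundle $V_\sigma$ with a topological
trivialization. The trivialization defines a class $u_\sigma$ of degree one,
and $\sigma$ is sent to $(V_\sigma,u_\sigma)$.

Suppose that $f\colon X\to Y$ represents $u\in\pi^V(Y)$, and let
$\sigma\in[Y,\Top/O]$. By smoothing theory~\cite{KS} there is a smooth
structure $X^\sigma$ on the topological manifold $X$ whose stable normal
bundle is $\nu_X+f^*V_\sigma$, identified topologically with $\nu_X$ by the
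given trivialization. The Pontryagin--Thom collapse depends only on the
topological normal bundle. Hence
\begin{equation}\label{eq:smooth}
f\colon X^\sigma\to Y \quad\text{represents}\quad
u\cdot u_\sigma\in\pi^{V+V_\sigma}(Y)\ .
\end{equation}

To keep track of the parameters, let $\Lambda$ be the direct sum of copies of
the group ring $\Z[\Pic Y]$, one for each $d\in\DD$. We denote its generators
by $[L]_d$, omitting $d$ if there is no choice, and we write
$I\subset\Z[\Pic Y]$ for the augmentation ideal. A tower defines the element
$T=\sum[L_i]_{d_i}$ of $\Lambda$. We have homomorphisms
$V\colon\Lambda\to K(Y)$ and $\eta\colon\Lambda\to[Y,F]$ given by
$$
V([L]_d)=L^d-L\ ,\qquad \eta([L]_d)=(L^d-L,\,u_d(L)/d)\ .
$$
The image of $\eta(\xi)$ in $[Y,F^{\Top}]$ is denoted by $\eta^{\Top}(\xi)$.

If all $d\in\DD$ are odd, then $V(T)$ has a canonical spin structure. In this
case we also define a homomorphism $\rho$ from $\Lambda$ to the units of
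$KO(Y)_{(2)}$ by
$$
\rho([L]_d)=\tfrac1d\big(1+L+L^2+\ldots+L^{(d-1)/2}\big)\ ,
$$
where the powers of $L$ are regarded as real plane bundles. For $x=c_1(L)$ the
complexification has Chern character
\begin{equation}\label{eq:ch}
\ch\rho([L]_d)=\frac{\sinh(dx/2)}{d\sinh(x/2)}\ .
\end{equation}
The Thom isomorphism takes the image of $u_d(L)$ in $KO$--theory to
$d\rho([L]_d)$. Indeed, it is enough to check this on $\C P^N$ with $N$ even,
where $KO$ injects into $K$, and there both are the quotient of the Euler
classes of $L^d$ and $L$. Thus, if $Y$ is spin, so is $X(T)$, and the
fundamental classes satisfy
\begin{equation}\label{eq:KO}
f_*[X(T)]=\delta\,\rho(T)\cap[Y]\in KO_{2n}(Y)_{(2)}\ .
\end{equation}

The next lemma says that $V$, $\eta$ and $\rho$ behave like polynomials of
degree $n$ on the Picard group.

\begin{lem}\label{l:poly}
Let $\kappa$ be one of $V$, $\eta$, $\rho$, and let
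$\xi=([L_1]-1)\cdots([L_j]-1)$, placed in any one summand of $\Lambda$. Then
$\kappa(\xi)$ is the pullback of a universal class under the map
$Y\to\C P^N\wedge\ldots\wedge\C P^N$ given by $L_1,\ldots,L_j$, for $N$ large.
In particular $\kappa$ is trivial on $I^{n+1}\Lambda$.
\end{lem}
\begin{proof}
In each case $\kappa([L]_d)$ is natural in the topological line bundle $L$,
and is a homotopy class of maps to a connected infinite loop space, namely
$BU$, $F$ or $(BO_\otimes)_{(2)}$. So $\kappa(\xi)$ is pulled back from
$(\C P^N)^j$. There it is trivial on each face on which one $L_i$ is trivial.
By the stable splitting of a product it comes from the smash product, which is
$(2j-1)$--connected.
\end{proof}

In place of Freedman's classification we use the following result.

\begin{prop}\label{p:class}
Let $\pi_1(Y)$ be polycyclic-by-finite. There is a number $g$ with the
following property. Suppose that $X\to Y$ and $X'\to Y$ are $n$--connected
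maps from closed $2n$--manifolds representing the same element of $\pi^V(Y)$.
If $X$ and $X'$ have the same Euler characteristic, and $X$ has $g$ connected
summands $S^n\times S^n$, then $X$ and $X'$ are diffeomorphic.
\end{prop}

\noindent
Indeed, $X$ and $X'$ have the same normal $(n-1)$--type and bordant normal
smoothings. By Kreck~\cite[Theorem C]{Kr} they become diffeomorphic after
adding the same number of copies of $S^n\times S^n$, and these copies can be
cancelled when $g$ is large. Cancellation is~\cite[Theorem D]{Kr} in the
simply connected case. For polycyclic-by-finite groups it is due to
Crowley--Sixt~\cite[Theorem 1.1]{CS} if $n\neq 3,7$, and to
Friedrich~\cite[Section 4]{Fr} for all $n\geq 3$.

\begin{thm}\label{t:real}
Let $\pi_1(Y)$ be polycyclic-by-finite. Suppose that
$\xi_1,\ldots,\xi_k\in I\Lambda$ satisfy
\begin{itemize}
\item[{\bf a)}] $V(\xi_j)$ has finite order in $K(Y)$,
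\item[{\bf b)}] $\eta^{\Top}(\xi_j)=0$.
\end{itemize}
Choose $\sigma_j\in[Y,\Top/O]$ mapping to $\eta(\xi_j)$ in~\eqref{eq:ex}, and
let $\Theta\in\Lambda$ and $M\geq 1$ be arbitrary. Then there are towers
$T_0,\ldots,T_k$ of the same degree, and covers $X_j=X(T_j)$, such that:
\begin{itemize}
\item[{\bf 1)}] $T_j\equiv T_0+\xi_j$ modulo $I^{n+1}\Lambda$ for $j\geq 1$,
\item[{\bf 2)}] $T_0\equiv\Theta$ modulo $M\Lambda+I^{n+1}\Lambda$,
\item[{\bf 3)}] the $X_j$ have ample canonical bundles and equal Chern numbers,
\item[{\bf 4)}] $X_j$ is diffeomorphic to $X_0^{\sigma_j}$, and hence
homeomorphic to $X_0$.
\end{itemize}
\end{thm}
\begin{proof}
We first solve 1). Given $\xi\in\Lambda$, choose $H$ so ample that
$L\otimes H^i$ is very ample for all $i\geq 1$ and all $L$ occurring in $\xi$.
The element $1-(1-[H])^{n+1}$ is congruent to $1$ modulo $I^{n+1}$ and
involves only positive powers of $H$. Multiplying by it, we see that $\xi$ is
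congruent modulo $I^{n+1}\Lambda$ to a difference of two towers. Write
$\xi_j\equiv T_j^+-T_j^-$, and put
$$
T_0=\sum_i T_i^-\ ,\qquad T_j=T_j^++\sum_{i\neq j}T_i^-\ .
$$
Since $T_j-T_0\in I\Lambda$, these towers have the same degree. From now on we
only add floors common to all towers, which preserves 1). By a),
\eqref{eq:T} and Lemma~\ref{l:poly}, the covers have the same Chern numbers,
and in particular the same Euler characteristic.

Next we match the bordism classes. By Lemma~\ref{l:poly} we have
$\eta(T_j)=\eta(T_0)+(V_{\sigma_j},u_{\sigma_j})$. This means that there is a
stable isomorphism of real bundles $V(T_j)\cong V(T_0)+V_{\sigma_j}$ under
which $u(T_j)-u(T_0)u_{\sigma_j}$ is annihilated by some power $P^N$. Add many
floors of each degree $d\in\DD$. By Lemma~\ref{l:div} this multiplies the
difference by a class divisible by $P^N$. Thus we achieve
\begin{equation}\label{eq:bord}
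u(T_j)=u(T_0)\,u_{\sigma_j}\ ,
\end{equation}
and this persists when further floors are added.

To produce summands $S^n\times S^n$, consider the singularity
$$
x_0^2+\ldots+x_{n-2}^2+x_{n-1}^3+x_n^7=0\ .
$$
Its Milnor fibre is parallelizable and $(n-1)$--connected with middle Betti
number $12$, and its boundary is a homotopy sphere~\cite{Br}. For even $n$ the
intersection form is even and unimodular of rank $12$, and is indefinite
because its signature is divisible by $8$. For odd $n$ it is a unimodular skew
form of rank $12$. In both cases the form, with its quadratic refinement,
splits off a hyperbolic plane. Therefore the Milnor fibre contains a copy of
$S^n\times S^n$ minus a disc, see~\cite{W2}.

Pick $d\in\DD\cap\{2,3\}$. If $L$ is sufficiently ample, then by finite
determinacy $L^d$ has a section $q$ for which $z^d=q$ has the above
singularity over a given point $y\in Y$. Add the floor $(d,L)$. Then add
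enough floors to make the canonical bundles ample and to make $\delta/d$
exceed the number $g$ of Proposition~\ref{p:class}. Finally, $\Theta-T_0$ is
congruent modulo $I^{n+1}\Lambda$ to a difference of towers, and hence modulo
$M\Lambda+I^{n+1}\Lambda$ to a tower. Adding this tower gives 2).

Choose the branch divisors of all floors other than the distinguished one
disjoint from a small ball around $y$. For the distinguished floor take a
general section close to $q$. Then each $X_j$ contains $\delta/d$ disjoint
copies of the Milnor fibre. By Lemma~\ref{l:Lef}, \eqref{eq:smooth}
and~\eqref{eq:bord}, Proposition~\ref{p:class} applies to $X_j$ and
$X_0^{\sigma_j}$, and gives 4).
\end{proof}

\section{Building blocks}\label{s:blocks}

To obtain distinct smooth structures from Theorem~\ref{t:real}, we need
varieties $Y$ on which products of divisor classes give many independent
torsion classes. We begin with the threefolds used for Theorem~\ref{t:main}.

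For every complex $Z$ the Atiyah--Hirzebruch spectral sequence provides a
natural homomorphism
$$
\theta\colon H_2(Z;\Z)=H_2(Z;KO_4)\longrightarrow KO_6(Z)\ ,
$$
because $KO_5$ and $KO_6$ of a point vanish. Its image is the lowest nonzero
term of the filtration, so that $\lambda\cap\theta(c)=\theta(c)$ for every
real line bundle $\lambda$. If $\dim Z\leq 4$, there are no incoming
differentials and $\theta$ is injective.

\begin{ex}[A bielliptic surface]\label{ex:S}
Let $S$ be the quotient of a product $A\times A'$ of elliptic curves by
$(x,y)\mapsto(x+a,-y)$, where $a$ has order two. It is a flat manifold. Put
$\Gamma=\pi_1(S)$, and let $\chi\colon\Gamma\to\Z/2$ be the holonomy, whose
kernel is $\pi_1(A\times A')$. The canonical bundle is the pullback of a
bundle of degree zero on $A/\langle a\rangle$, and so has a square root.

Since $H_1(S;\Z)=\Z^2\oplus(\Z/2)^2$, there is a holomorphic line bundle
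$\tau$ whose first Chern class has order two. Let $c\in H_2(S;\Z)$ be the
Poincar\'e dual of this class. Then $\theta(c)$ has order two, and we fix $N$
so large that
\begin{equation}\label{eq:N}
\theta(c)\notin 2^N KO_6(S)\ .
\end{equation}
\end{ex}

For $m\geq 3$, let $B$ be the product of $m$ copies of $S$. Choose distinct
points $y_1,\ldots,y_m\in S$, and let $\iota_i\colon S\to B$ be the inclusion
of the $i$th factor with all other coordinates equal to $y_i$. The images
$S_i$ are disjoint.

\begin{prop}\label{p:three}
There are a smooth projective spin threefold $Y$, a morphism $g\colon Y\to B$
inducing an isomorphism of fundamental groups, and divisors $E_1,\ldots,E_m$
on $Y$, such that $g_*[E_i]=[S_i]$ in $H_4(B;\Z)$ and
$g_*[Y]\in 2^NKO_6(B)$.
\end{prop}
\begin{proof}
Put $r=2m-3$, so that the $S_i$ have codimension $r+1$. Blow them up, and let
$E=\sum E_i$ be the exceptional divisor. Let $H$ be ample on $B$, let $e$ be a
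large power of $2$, and let $Y$ be the intersection of $r$ general members of
the very ample system $|eH-E|$. The Lefschetz theorem gives
$\pi_1(Y)=\pi_1(B)$. The blowup has canonical class $K_B+rE$, so that
$K_Y=g^*(K_B+reH)$. A square root of $K_B+reH$ on $B$ gives $Y$ a spin
structure.

The equations of $Y$ are $r$ sections of $H^e$ vanishing on the $S_i$. Let
$W_0\subset B$ be their zero set. Their normal derivatives along $S_i$ are $r$
general sections of a globally generated bundle of rank $r+1$. These are
independent outside a subset of codimension two, that is, outside a finite set
$\Delta$. Away from $\Delta$, the variety $W_0$ is a transverse complete
intersection, and $g$ maps $Y$ isomorphically onto it. In particular the
restriction of $E_i$ to $Y$ has degree one over $S_i$.

Perturb the sections so that they define a smooth complete intersection
$W\subset B$, with the spin structure given by the same square root. Outside
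small balls around the points of $\Delta$, the spin manifolds $Y$ and $W$
agree up to isotopy. Thus $g_*[Y]-[W]$ is represented by closed spin
$6$--manifolds mapping into these balls, and vanishes in $KO_6(B)$.

The bordism class of $W$ is the cohomotopy Euler class of the sum of $r$
copies of $H^e$. The zero section of $H^e$ is obtained from that of $H$ by
repeated squaring, so this class has the factor
$u_2(H)u_2(H^2)\cdots u_2(H^{e/2})$. By Lemma~\ref{l:div} it is divisible by
$2^N$ if $e$ is large, and then so is its image in $KO_6(B)$.
\end{proof}

For Theorem~\ref{t:sc} we need torsion on a simply connected variety. We
obtain it from an algebraic approximation to a classifying space, in the
manner of Totaro~\cite{To}. Let $s_l\colon K(Y)\to H^{2l}(Y;\Z)$ be the
additive characteristic class with $s_l(L)=c_1(L)^l$. The Pontryagin classes
of a virtual complex bundle satisfy
\begin{equation}\label{eq:p}
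p_1=s_2\ ,\qquad 2p_2=s_2^2-s_4\ .
\end{equation}
We apply $s_l$ and $\ch$ to elements of $\Z[\Pic Y]$ through the obvious map
to $K(Y)$.

\begin{prop}\label{p:five}
For every $k$ there are a simply connected smooth projective fivefold $Y_0$,
classes $t_1,\ldots,t_k\in H^8(Y_0;\Z)$, and elements
$\xi_1,\ldots,\xi_k\in I$, such that:
\begin{itemize}
\item[{\bf 1)}] $7t_j=0$, and $t_j$ is divisible by $7^{j-1}$ but not by $7^j$,
\item[{\bf 2)}] $\ch(\xi_j)=0$ rationally, $s_2(\xi_j)=0$ and
$s_4(\xi_j)=24t_j$,
\item[{\bf 3)}] $TY_0$ is in the image of $\Z[\Pic Y_0]\to K(Y_0)$.
\end{itemize}
\end{prop}
\begin{proof}
For a large integer $l$, let $G=\prod_{i=1}^k PGL_{7^i}(\C)$ act by
conjugation on
$$
R=\C^l\oplus\bigoplus_{i=1}^k \operatorname{End}(\C^{7^i})^{\oplus l}\ ,
$$
trivially on the first summand, and let $\C^*$ act by scalars. Let
$U\subset R$ be the open set where the first component is nonzero and each
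$l$--tuple of matrices generates its matrix algebra. By Burnside's theorem a
tuple which does not generate has an invariant subspace, so the codimension of
$R\setminus U$ tends to infinity with $l$. By Artin's description of the
irreducible representations~\cite{Ar}, $U$ is a principal
$(G\times\C^*)$--bundle over a smooth open subset $Q$ of
$\overline Q=\operatorname{Proj}\C[R]^G$. The codimension of
$\overline Q\setminus Q$ is at least that of $R\setminus U$ minus $\dim G$,
and we may assume that it exceeds $5$. As $U$ is $2$--connected, $Q$ is simply
connected and
$$
H_2(Q;\Z)=\pi_1(G\times\C^*)=\Z\oplus\bigoplus_{i=1}^k\Z/7^i\ .
$$

For $0\leq j\leq k$, consider the following principal $(G\times\C^*)$--bundle
on $\C P^1$. For the factor $\C^*$ take $\OO(7^k)$. If $j\geq1$, then for the
$j$th factor of $G$ take the projectivization of the sum of $\OO(7^{j-1})$ and
a trivial bundle. For all other factors take the trivial bundle. The
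associated vector bundle with fibre $R$ is globally generated. A general
section takes values in $U$, and defines a morphism $\C P^1\to Q$ whose
homology class is the topological type of the principal bundle. Composing with
the projection $Q\to\C P^{l-1}$, we see that general sections give disjoint
embedded curves $C_0,\ldots,C_k$. The class $[C_j]-[C_0]$ is $7^{j-1}$ times a
generator of the summand $\Z/7^j$.

Cut $\overline Q$ down to a fivefold $W$ by general hypersurfaces of large
degree containing these curves. Then $W$ misses $\overline Q\setminus Q$, and
is smooth away from the curves by Bertini's theorem. It is smooth along them
because the normal derivatives of the equations become dependent only in
codimension $5$. By the Lefschetz theorem for quasi-projective
varieties~\cite[Part II, 1.2]{GM}, the inclusion into $Q$ of a small
neighbourhood of this linear section is $5$--connected. Such a neighbourhood
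retracts onto $W$. So $W$ is simply connected, and the Poincar\'e duals
$t_j\in H^8(W;\Z)$ of the $[C_j]-[C_0]$ satisfy 1).

The classes $[\OO_{C_j}]-[\OO_{C_0}]$ in $K$--theory have zero Chern
character, since the curves are rational and numerically equivalent. They have
$c_1=c_2=c_3=0$ and $c_4=-6t_j$, see~\cite[Example 15.3.1]{Fu}. Hence $s_2=0$
and $s_4=-4c_4=24t_j$.

Choose finitely many algebraic vector bundles on $W$ whose classes span $TW$
and all the $[\OO_{C_j}]$, and let $W'\to W$ be the fibre product of their
flag bundles. On $W'$ these classes, and also $TW'$, are integer combinations
of line bundles. The cohomology of the fibre is generated by divisors on $W'$,
so some monomial in divisors has degree prime to $7$ on the fibre. By adding
$7$ times a sufficiently ample class to each factor, we make all factors very
ample. Let $Y_0\subset W'$ be the corresponding general complete intersection.
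It is a simply connected fivefold satisfying 3). The map $Y_0\to W$ has degree
prime to $7$, so it is split injective on cohomology localized at $7$.
Therefore the pullbacks of the $t_j$ still satisfy 1). For $\xi_j$ take any
expression of the pullback of $[\OO_{C_j}]-[\OO_{C_0}]$ in terms of line
bundles.
\end{proof}

\section{The main theorems}\label{s:main}

We first prove Theorem~\ref{t:main}, using towers of triple covers.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Y$ be the threefold of Proposition~\ref{p:three}, with $m\geq k$, and let
$\DD=\{3\}$. Denote by $\tau_i$ the pullback of $\tau$ from the $i$th factor
of $B$. We use the same letters for line bundles, divisors and their first
Chern classes, and put
$$
\zeta_i=([\tau_i]-1)([E_i]-1)\in I\ .
$$
As $\tau_i$ is torsion, $V(\zeta_i)$ has zero Chern character, and so has
finite order.

We claim that $\eta^{\Top}(\zeta_i)$ has odd order. Localized at $2$, the
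space $F^{\Top}$ is $G/\Top$, which is the product of the Eilenberg--MacLane
spaces $K(\Z_{(2)},4l)$ and $K(\Z/2,4l-2)$, see~\cite{MM}. By
Lemma~\ref{l:poly} our class is pulled back from $\C P^N\wedge\C P^N$. On the
bottom cell $S^4$ it comes from $\pi_4(G/O)$, and so, by Rokhlin's theorem, is
an even multiple of the generator of $\pi_4(G/\Top)$. Its component in
$H^4(Y;\Z_{(2)})$ is therefore an even multiple of $\tau_iE_i$, and vanishes.
There is no component in degree $2$. The component in $H^6(Y;\Z/2)$ is the
reduction of a combination of $\tau_i^2E_i$ and $\tau_iE_i^2$. These are
torsion classes in $H^6(Y;\Z)=\Z$, so it vanishes as well. This proves the
claim.

For a suitable odd $\mu$, the elements $\xi_j=\mu(\zeta_1+\ldots+\zeta_j)$
thus satisfy the hypotheses of Theorem~\ref{t:real}. Apply it with $\Theta=0$,
and with $M$ the order of the group of units of the finite ring $KO(Y)/2^N$.
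We obtain homeomorphic spin threefolds $X_1,\ldots,X_k$ with ample canonical
bundles and fundamental group $\pi=\Gamma^m$, and we have
$\rho(T_0)\equiv1$ modulo $2^N$.

Next we compute their classes in $KO_6(B)$. On $S^2\times S^2$, with the two
standard line bundles $L_1$ and $L_2$, formula~\eqref{eq:ch} gives
$$
\ch\rho\big(([L_1]-1)([L_2]-1)\big)=1+\tfrac23x_1x_2\ .
$$
A generator of $\widetilde{KO}(S^4)$ has Chern character $\pm2x_1x_2$. By
Lemma~\ref{l:poly} it follows that $\rho(\zeta_i)=1+v_i$, where $v_i$ has
filtration $4$ and is represented by a $2$--local unit times $\tau_iE_i$, that
is, by $\tau_iE_i$ itself. Products of the $v_i$ vanish for dimension reasons.
By Poincar\'e duality and Proposition~\ref{p:three},
$$
g_*(v_i\cap[Y])=\theta(\tau_i\cap[S_i])=\theta(\iota_{i*}c)\ .
$$
Since $g_*[Y]$ is divisible by $2^N$ and $\delta\mu$ is odd, \eqref{eq:KO}
shows that the image of $[X_j]$ in $KO_6(B)$ is
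\begin{equation}\label{eq:class}
[X_j]\equiv\theta(\iota_{1*}c+\ldots+\iota_{j*}c)\pmod{2^N}\ .
\end{equation}
A change of spin structure multiplies $[X_j]$ by a real line bundle, which
comes from $B$, and a change of orientation changes the sign. Neither affects
\eqref{eq:class}.

We now recover $j$ from~\eqref{eq:class}. Let $\chi_i\colon\pi\to\Z/2$ be the
holonomy of the $i$th factor. The $\chi_i$ are the nontrivial characters
occurring in the action of $\pi$ on its translation lattice, which is a
characteristic subgroup. So they are permuted by all automorphisms of $\pi$.
Call $i$ \emph{active} for a class $x\in KO_6(B)$ if there is a map
$h\colon B\to S$ with $\chi\circ h_*=\chi_i$ and $h_*x\notin2^NKO_6(S)$. As
$B$ is aspherical, $\operatorname{Aut}(\pi)$ acts on $KO_6(B)$, and the number
of active indices is constant on orbits.

If $i\leq j$, then $i$ is active for $[X_j]$, as we see from~\eqref{eq:N} by
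taking for $h$ the $i$th projection. Suppose $i>j$ and
$\chi\circ h_*=\chi_i$. Then for every $l\leq j$ the map $h\circ\iota_l$ lifts
to the torus $A\times A'$. The homology of the torus is torsion-free, so
$h_*\iota_{l*}c=0$, and $i$ is not active. Thus $[X_j]$ has exactly $j$ active
indices.

Let $C$ be a product of $n-3$ curves of genus two, or a point if $n=3$. The
varieties $X_j\times C$ are homeomorphic and have ample canonical bundles.
Suppose that $\Phi\colon X_i\times C\to X_j\times C$ is a PL homeomorphism.
The group $\pi$ is the largest solvable normal subgroup of
$\pi\times\pi_1(C)$, and is therefore preserved. It follows that
$\mathrm{pr}_C\circ\Phi$ is homotopic to $\psi\circ\mathrm{pr}_C$ for a
homotopy equivalence $\psi$ of $C$. As $\psi$ has degree $\pm1$, the preimage
of a point under $\psi$ is framed cobordant to a point. By PL transversality,
$X_i\times\mathrm{pt}$ and $\Phi^{-1}(X_j\times\mathrm{pt})$ are framed
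cobordant in the spin manifold $X_i\times C$.

The cobordism is a PL spin $7$--manifold. Because $PL/O$ is $6$--connected, it
has a smooth structure extending those of $X_i$ and $X_j$. Map it to $B$ by
way of $X_i$. On both ends this map induces an isomorphism of fundamental
groups. Hence, for some orientations and spin structures, $[X_i]$ and $[X_j]$
differ by an automorphism of $\pi$. Counting active indices gives $i=j$.

The K\"ahler--Einstein metrics exist by~\cite{Au,Ya}.
\end{proof}

For Theorem~\ref{t:sc} we use towers of double covers.

\begin{proof}[Proof of Theorem~\ref{t:sc}]
Let $\DD=\{2\}$, and take $Y_0$, $t_j$ and $\xi_j$ from
Proposition~\ref{p:five}. For every $\xi$ we have
$s_l(V(\xi))=(2^l-1)s_l(\xi)$. Thus $V(\xi_j)$ has finite order, and
by~\eqref{eq:p} it satisfies
$$
p_1=0\ ,\qquad 2p_2=-360\,t_j\ .
$$
In particular $\eta^{\Top}(\xi_j)$ has finite order. We claim that this order
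is prime to $7$.

Localize at $7$. The stable stems then vanish in degrees $1,\ldots,10$, and
$Y_0$ has real dimension $10$. So $[Y_0,F^{\Top}]$ injects into
$[Y_0,BS\Top]$, and it suffices to show that $V(\xi_j)$ is topologically
trivial. In degrees up to $10$, the only nonzero homotopy groups of $BSO$ and
of $BS\Top$ are copies of $\Z_{(7)}$ in degrees $4$ and $8$. The map on
$\pi_8$ is $7$ times a unit, because $\pi_7(\Top/O)=\Z/28$,
see~\cite{KM,KS}. Since $p_1=0$, the bundle lifts to the $7$--connected cover
of $BSO$. Maps from $Y_0$ to the $7$--connected covers of $BSO$ and $BS\Top$
are classified by $H^8(Y_0;\Z_{(7)})$, in the first case by $p_2/6$. The map
between the two groups is $7$ times a unit, and $7t_j=0$. This proves the
claim.

Choose $\mu$ prime to $7$ with $\eta^{\Top}(\mu\xi_j)=0$ for all $j$. Put
$Y=Y_0\times\C P^{n-5}$, and pull everything back to $Y$. Represent $TY$ by an
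element $\zeta\in\Z[\Pic Y]$, and let $\zeta'$ be obtained from $\zeta$ by
squaring each line bundle. As $3$, $15$ and $12$ are prime to $7$, there are
integers $a$ and $b$ with
$$
3(a+4b)\equiv 15(a+16b)\equiv 1\pmod{7^k}\ .
$$
For $\Theta=a\zeta+b\zeta'$, the classes $s_2$ and $s_4$ of $TY-V(\Theta)$ are
then divisible by $7^k$.

Apply Theorem~\ref{t:real} to the $\mu\xi_j$, with this $\Theta$ and with
$M=7^k$. The resulting covers $f_j\colon X_j\to Y$ are homeomorphic and simply
connected, and have ample canonical bundles. By~\eqref{eq:T}
and~\eqref{eq:p},
$$
2p_2(X_j)\equiv 360\,\mu\, f_j^*t_j\pmod{7^k}\ .
$$
The degree of $f_j$ is a power of $2$, so the pullback from $Y_0$ to $X_j$ is
split injective on cohomology localized at $7$. Hence $p_2(X_j)$, like $t_j$,
is divisible by $7^{j-1}$ but not by $7^j$.
\end{proof}

\begin{rem}
By 3) of Theorem~\ref{t:real}, the $k$ varieties in each of the two theorems
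have the same Chern numbers. Theorem~\ref{t:sc} shows in addition that the
integral Pontryagin classes are not topological invariants of simply connected
projective manifolds. We make no claim about simply connected varieties of
dimension three or four.
\end{rem}

\section{Further examples}\label{s:ex}

Theorem~\ref{t:real} also applies to $Y=\C P^n$, where the cohomology has no
torsion. The resulting change of smooth structure is visible in Riemannian
geometry.

\begin{thm}\label{t:psc}
For every $n=4m+1\geq5$ there are two iterated branched covers $X_0$ and $X_1$
of $\C P^n$ with ample canonical bundles such that $X_1$ is diffeomorphic to
the connected sum of $X_0$ and a homotopy sphere, and exactly one of the two
admits a metric of positive scalar curvature.
\end{thm}
\begin{proof}
Let $\DD=\{3,5\}$ and $\gamma=\OO(1)$. The number $a=(5^n-1)/2$ is even, and
$b=(3^n-1)/2$ is odd. Let $\xi\in I\Lambda$ have the component
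$b([\gamma]-1)^n$ for $d=5$, and $-a([\gamma]-1)^n$ for $d=3$. Then
$$
V(\xi)=\big(b(5^n-1)-a(3^n-1)\big)(\gamma-1)^n=0\ .
$$
By Lemma~\ref{l:poly}, $\eta(\xi)$ is the pullback of an element of the finite
group $\pi_{2n}(F)$ under the collapse $\C P^n\to S^{2n}$. An odd multiple of
this element is $2$--primary. The map $\pi_{2n}(G/O)\to\pi_{2n}(G/\Top)=\Z/2$
is the Kervaire invariant, which vanishes in dimension $8m+2$ by
Brown--Peterson~\cite{BP}. So, for some odd $\mu$, the class $\eta(\mu\xi)$
comes from $\pi_{2n}(\Top/O)$, the group of homotopy spheres.
Theorem~\ref{t:real} now gives $X_0$ and $X_1\cong X_0\#\Sigma$. Both are
simply connected and spin.

To compute $\rho(\xi)$ we pass to $\C P^{n+1}$, whose $KO$--theory is
$\Z[y]/(y^{2m+2})$ with $y=\gamma-2$, see~\cite{Fj}. In terms of the Bernoulli
numbers, the logarithm of~\eqref{eq:ch} is
$$
\sum_{i\geq1}\frac{(d^{2i}-1)B_{2i}}{2i\,(2i)!}\,x^{2i}\ .
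$$
The $n$th finite difference at $0$ of $l\mapsto l^{2i}$ vanishes for $2i<n$,
and equals $(n+1)!\,n/2$ for $2i=n+1$. As $\ch(y^{2m+1})=x^{n+1}$, we find
$\rho(\xi)=1+\epsilon\,y^{2m+1}$ with
$$
\epsilon=\frac{nB_{n+1}}{2(n+1)}\big(b(5^{n+1}-1)-a(3^{n+1}-1)\big)\ .
$$
The $2$--adic valuations of $B_{n+1}$, of $2(n+1)$ and of the last bracket are
$-1$, $2$ and $3$. Thus $\epsilon$ is a $2$--local unit.

On $\C P^n$, the class $y^{2m+1}$ is the pullback of the generator of
$\widetilde{KO}(S^{2n})=\Z/2$, see~\cite{Fj}, and it evaluates nontrivially on
the fundamental class. By~\eqref{eq:KO}, the images $\alpha(X_0)$ and
$\alpha(X_1)$ of the fundamental classes in $KO_{2n}(\mathrm{pt})=\Z/2$ are
therefore different. By Hitchin~\cite{Hi} and Stolz~\cite{St}, a simply
connected spin manifold of dimension at least five has a metric of positive
scalar curvature if and only if $\alpha=0$.
\end{proof}

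\begin{rem}
Baraglia~\cite{Ba} proved that the $\alpha$--invariant of a spin complete
intersection is determined by its dimension, total degree and Pontryagin
classes. The covers in Theorem~\ref{t:psc} have $b_2=1$, and the same degree,
Pontryagin classes and Euler characteristic. So neither his theorem nor the
Sullivan conjecture extends from complete intersections to iterated cyclic
covers of projective space.
\end{rem}

\end{document}
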